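\documentclass[10pt,a4paper]{article}
\usepackage[left=24mm,right=24mm,top=20mm,bottom=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{Strongly regular graphs on $1296$ vertices\\[2pt]
from characters and random labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We give a simpler proof of Golubyatnikov's results on strongly regular
graphs with parameters $(1296,407,118,132)$ and $(1296,444,144,156)$.
His criterion for strong regularity is reduced to one condition on
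character sums. This condition is multiplicative, and both the graphs of
order $1296$ and the two infinite families follow from it in a few lines.
A random labelling replaces the computer part of the original proof.
For each parameter set it gives more than $10^{68}$ isomorphism classes
with automorphism group $C_3$, where the earlier bound was $9!$.
\end{abstract}

\section{Introduction}

The parameter sets $(1296,407,118,132)$ and $(1296,444,144,156)$ were open
cases of Brouwer's table~\cite{table} until Golubyatnikov~\cite{gol}
realised both. He builds a graph from three smaller graphs and a function
$f\colon X\to\F_3$, determines when it is strongly regular, and iterates
the construction. He also obtains, for each of the two parameter sets, $9!$
isomorphism classes with automorphism group $C_3$. That step depends on
labellings stored in data files, an enumeration of the $3$-subsets of
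$1296$ vertices, and \texttt{nauty}.

We keep his construction and change the proofs. The adjacency matrix has an
explicit basis of eigenvectors, from which the criterion is read off
(Theorem~\ref{thm:criterion}). The function that he gives by a table
consists of a parabola and its three tangents, so no table of multiplicities
has to be checked (Lemma~\ref{lem:f}). Finally, we label the three small
graphs at random and obtain more than $10^{68}$ classes with group $C_3$
(Theorem~\ref{thm:many}). This argument shows that over $99\%$ of the
labellings work, but unlike~\cite{gol} it does not name one. As
in~\cite{gol}, two known graphs on $144$ vertices are the input. We use
nothing about them except their parameters.

Character sums are the usual tool for strongly regular Cayley graphs;
see~\cite{tpf} for ternary bent functions and~\cite{polhill} for products of
negative Latin square type. Counting the free choices in a construction to
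get many strongly regular graphs is the method of Fon-Der-Flaass~\cite{fdf}
and of Cameron and Stark~\cite{cs}. We bound the order of a group by a random
distinguishing set, following Babai~\cite{babai}, and exclude automorphisms
by a union bound, following Erd\H{o}s and R\'enyi~\cite{er}.

Graphs are finite and simple, and $N_B(x)$ is the set of neighbours of $x$
in $B$. The \emph{restricted eigenvalues} of a regular graph are the
eigenvalues of its adjacency matrix on the vectors with sum zero. We use the
following standard fact~\cite[Chapter~1]{bvm}. A $k$-regular graph of order
$v$, with $0<k<v-1$, is strongly regular if and only if it has exactly two
distinct restricted eigenvalues $r,\theta$. Its parameters
$(v,k,\lambda,\mu)$ then satisfy $\mu=k+r\theta$ and $\lambda=\mu+r+\theta$.

\section{The construction}

The data in~\cite{gol} are an abelian group $X$ of order $n^2$, a function
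$f\colon X\to\F_3$, graphs $B_0,B_1,B_2$ on $X$, and $\eps\in\{0,1\}$.
The set $V=\F_3\times X\times\F_3$ is divided into \emph{parts}
$V_i=\{i\}\times X\times\F_3$, and these into \emph{fibres}
$D_{i,x}=\{i\}\times\{x\}\times\F_3$. The graph $\Gamma$ on $V$ has the
following edges:
\begin{itemize}
\item the three edges inside each fibre, if $\eps=1$;
\item all nine edges between $D_{i,x}$ and $D_{i,y}$, if $xy$ is an edge
  of $B_i$;
\item the edges $(i,x,s)\sim(i+1,\,y,\,s+f(y-x))$, for all $i,x,y,s$.
\end{itemize}
Thus a vertex has exactly one neighbour in each fibre outside its own part.
The map $\rho(i,x,s)=(i,x,s+1)$ is always an automorphism.

Let $\omega$ be a primitive cube root of unity and
$\Omega=\{1,\omega,\omega^2\}$. For a character $\chi$ of $X$ put
\[
 \hat f(\chi)=\sum_{z\in X}\omega^{f(z)}\chi(z).
\]
If $f(x_1,x_2)=f_1(x_1)+f_2(x_2)$ on a direct product, then
$\hat f(\chi_1\chi_2)=\hat f_1(\chi_1)\hat f_2(\chi_2)$.

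\section{A criterion in terms of characters}

The equivalence of (a) and (c) below, with the parameters, is
\cite[Theorem~1]{gol}. In the applications we verify only~(b).

\begin{theorem}\label{thm:criterion}
Let $n$ be divisible by $3$, put $a=n/3-\eps$, and let $B_0,B_1,B_2$ be
strongly regular graphs with parameters
\begin{equation}\label{eq:input}
 (n^2,b,\lambda_0,\mu_0)=\bigl(n^2,\,a(n+1),\,a^2+3a-n,\,a(a+1)\bigr).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\Gamma$ is strongly regular.
\item[\textup{(b)}] $\hat f(\chi)\in-n\Omega$ for every character $\chi$
  of $X$.
\item[\textup{(c)}] The function $z\mapsto f(z+d)-f(z)$ takes the three
  values equally often for each $d\ne0$, and the function
  $z\mapsto f(z)+f(d-z)+f(-d)$ takes the values $0,1,2$ exactly
  $(n^2-2n)/3$, $(n^2+n)/3$, $(n^2+n)/3$ times for each $d\in X$.
\end{enumerate}
When they hold, $\Gamma$ has least eigenvalue $-2n-\eps$ and parameters
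\begin{equation}\label{eq:output}
 \bigl(9n^2,\ (n-\eps)(3n+1),\ (n-\eps)^2-3\eps,\ (n-\eps)(n-\eps+1)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The valency of $\Gamma$ is $k=3b+2\eps+2n^2=(n-\eps)(3n+1)$.
Put $r=n-\eps$ and $\theta=-2n-\eps$.

Consider first the functions on $V$ that are constant on fibres and have sum
zero. The restricted eigenvalues of $B_i$ are $a$ and $a-n$. Their
eigenvectors, lifted to $V_i$ and extended by zero, are eigenvectors of
$\Gamma$ with eigenvalues $3a+2\eps=r$ and $3(a-n)+2\eps=\theta$. There remain
the functions constant on parts, with eigenvalue
$3b+2\eps-n^2=r-3\eps n\in\{r,\theta\}$.

The functions with sum zero on every fibre are spanned by the characters
$(i,x,s)\mapsto\omega^{li+s}\chi(x)$, where $l\in\F_3$, and their complex
conjugates. Summing over the neighbours of $(i,x,s)$ in $V_{i+1}$, $V_{i-1}$
and $V_i$ shows that such a character is an eigenvector with the real
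eigenvalue
\[
 \omega^l\hat f(\chi)+\overline{\omega^l\hat f(\chi)}-\eps .
\]
So (a) holds if and only if $2\re(\omega^l\hat f(\chi))\in\{n,-2n\}$ for all
$l$ and $\chi$. For fixed $\chi$ these three numbers have sum zero, so the
condition says that they are $-2n,n,n$ in some order. This is~(b).
The values of $k,r,\theta$ then give~\eqref{eq:output}.

Finally, (b) says that both of the following expressions vanish for
every $\chi$:
\begin{align*}
 |\hat f(\chi)|^2-n^2&=\sum_{d\ne0}\chi(d)\sum_z\omega^{f(z+d)-f(z)},\\
 \hat f(\chi)^2+n\overline{\hat f(\chi)}
   &=\sum_d\chi(d)\,\omega^{-f(-d)}
     \Bigl(n+\sum_z\omega^{f(z)+f(d-z)+f(-d)}\Bigr).
\end{align*}
By Fourier inversion, this happens if and only if the coefficient of each
$\chi(d)$ is zero. That is (c), because an integer combination of
$1,\omega,\omega^2$ vanishes exactly when its three coefficients are equal.
\end{proof}

\section{Graphs of order 1296}\label{sec:1296}

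Write $\F_2^2=\{0\}\cup\{e_t:t\in\F_3\}$ and $T=\F_2^2\times\F_3$.
Define $p\colon T\to\F_3$ by a parabola and its tangents:
\[
 p(0,c)=c^2,\qquad p(e_t,c)=2tc-t^2 .
\]
Let $n=12$, $X=T^2$ and $f(x_1,x_2)=p(x_1)+p(x_2)$.

\begin{lemma}\label{lem:f}
The function $f$ satisfies condition \textup{(b)}. Moreover, if
$z\mapsto f(z-w_1)+f(z-w_2)+f(z-w_3)$ is constant, then $w_1=w_2=w_3$.
\end{lemma}

\begin{proof}
Put $\gamma=\sum_c\omega^{c^2}=1+2\omega$, so that $\gamma^2=-3$.
Every character of $T$ has the form $\chi(v,c)=\psi(v)\omega^{-2tc}$ with
$\psi(v)=\pm1$. In $\hat p(\chi)$ the parabola contributes
$\omega^{-t^2}\gamma$, the tangent at $t$ contributes $\pm3\omega^{-t^2}$,
and the other two tangents contribute $0$. Hence
\[
 \hat p(\chi)=\omega^{-t^2}(\gamma\pm3)=-2\gamma\,\omega^{-t^2\pm1},
\]
and all values of $\hat f$ lie in $4\gamma^2\Omega=-12\Omega$.

It is enough to prove the second assertion for $p$, since the two
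coordinates of $z$ vary independently. Let $w_l=(v_l,c_l)\in T$, and suppose
that $\sigma(v,c)=\sum_lp(v-v_l,c-c_l)$ is constant. The polynomial
$\sigma(v_1,c)$ has degree at most $2$, and its coefficient of $c^2$ is the
number of $l$ with $v_l=v_1$. So $v_1=v_2=v_3$. Now $\sigma(v_1+e_0,c)=0$,
and therefore $0=\sigma(v_1,c_1)=(c_1-c_2)^2+(c_1-c_3)^2$.
In $\F_3$ this forces $c_1=c_2=c_3$.
\end{proof}

Strongly regular graphs $B$ with the parameters~\eqref{eq:input} for $n=12$
exist for both values of $\eps$. Taking for $B_0,B_1,B_2$ any copies of $B$
on $X$, we obtain the following from Theorem~\ref{thm:criterion}.
\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
$\eps$ & $B$ & Source of $B$ & $\Gamma$\\
\midrule
1 & $(144,39,6,12)$ & the $\mathrm{PGL}_3(3)$ graph~\cite{table,bvm}
  & $(1296,407,118,132)$\\
0 & $(144,52,16,20)$ & Brady~\cite{brady} & $(1296,444,144,156)$\\
\bottomrule
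\end{tabular}
\end{center}

These graphs are the same as those of~\cite{gol}. With $e_0=(1,0)$,
$e_1=(0,1)$ and $e_2=(1,1)$, the function tabulated there is $-p(v,c-1)$.
The sign and the shift are removed by $(i,x,s)\mapsto(i,x-id,-s)$, where
$d=((0,1),(0,1))\in T^2$ has $v=0$ and $c=1$ in both coordinates. This map
only relabels the $B_i$. We also note that $\{(z,p(z)):z\in T\}$ is a
$(12,3,12,4)$ relative difference set; such sets go back to Davis, Jedwab and
Mowbray~\cite{djm}.

\section{Many non-isomorphic graphs}

Keep $f$, and fix $\eps$ and a graph $B$ on $X$ with the parameters above.
For $\pi=(\pi_0,\pi_1,\pi_2)\in\Sym(X)^3$, let $\Gamma_\pi$ be the graph
constructed from $B_i=\pi_i(B)$.

We recall Wang--Qiu--Hu switching~\cite{wqh,im}. Let $P,Q$ be disjoint vertex
sets of equal size such that $P$, $Q$ and $P\cup Q$ induce regular graphs,
the first two of equal valency. Suppose that every other vertex either has
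equally many neighbours in $P$ and $Q$, or is adjacent to all of one set and
none of the other. The switch exchanges the roles of $P$ and $Q$ for the
vertices of the second kind.

\begin{theorem}\label{thm:many}
For each of the two parameter sets, more than $10^{68}$ pairwise
non-isomorphic graphs $\Gamma_\pi$ have full automorphism group
$\langle\rho\rangle\cong C_3$, with the $432$ fibres as vertex orbits.
Any two graphs $\Gamma_\pi$ are connected by Wang--Qiu--Hu switches.
\end{theorem}

\begin{proof}
As observed in~\cite{gol}, the fibres $P=D_{i,x}$ and $Q=D_{i,y}$ admit a
switch. Indeed, any other vertex of $V_i$ has $0$ or $3$ neighbours in each,
and a vertex outside $V_i$ has one in each. The switch applies the
transposition $(x\,y)$ to $B_i$, which proves the last assertion.

\smallskip
\emph{Neighbourhoods are unpredictable.}
Choose $\pi$ uniformly at random and put $\delta=10^{-33}$. Let $x\ne y$ and
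condition on $N_{B_i}(x)=Y$. The distribution of $B_i$ is still invariant
under all permutations of $X$ that fix $x$ and $y$ and preserve $Y$.
Hence $N_{B_i}(y)$ is uniformly distributed over
\[
 \binom{b-1}{\lambda_0}\binom{143-b}{b-1-\lambda_0}
 \quad\text{or}\quad
 \binom{b}{\mu_0}\binom{142-b}{b-\mu_0}
\]
sets, according as $y\in Y$ or not. For our two parameter sets these
numbers are
\[
 \tbinom{38}{6}\tbinom{104}{32}>10^{33},\quad
 \tbinom{39}{12}\tbinom{103}{27}>10^{34},\quad
 \tbinom{51}{16}\tbinom{91}{35}>10^{38},\quad
 \tbinom{52}{20}\tbinom{90}{32}>10^{38}.
\]
Write $\cN(D_{i,x})=\{D_{i,y}:y\in N_{B_i}(x)\}$ for the set of fibres joined
to $D_{i,x}$ by nine edges. Averaging over $Y$, and using the independence
of $B_0,B_1,B_2$, we get the following.
\begin{itemize}
\item[$(*)$] For a fibre $E$, any prescribed value of $\cN(E)$ has
probability less than $\delta$. This remains true after conditioning on
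$\cN(D)$ for one other fibre $D$.
\end{itemize}

\smallskip
\emph{The fibres can be recognised.}
Call a set $S$ of three vertices \emph{closed} if no vertex outside $S$ has
exactly two neighbours in $S$. Every fibre is closed.

Suppose that a closed set $S=\{(i,x_l,s_l):l=1,2,3\}$ lies in one part.
For each $z$, the neighbours of its vertices in $D_{i+1,z}$ are all equal or
all distinct. In both cases $\sum_l(s_l+f(z-x_l))=0$, so $S$ is a fibre by
Lemma~\ref{lem:f}.

If $S=\{u,v,w\}$ does not lie in one part, then one of its vertices, say
$w\in D_{i,x}$, is the only one in its part. For $y\ne x$, the vertex $w$ is
adjacent to all or none of $D_{i,y}$, while $u$ and $v$ have one neighbour
each there. So if $S$ is closed, then
\[
 N_{B_i}(x)=\{y\ne x:\ u\text{ and }v\text{ have the same neighbour in }
 D_{i,y}\}.
\]
The right side does not depend on $\pi$. By $(*)$, the set $S$ is closed
with probability less than $\delta$.

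\smallskip
\emph{There are few candidate isomorphisms.}
Let $H$ be the graph on $V$ formed by the edges between different parts, and
let $G$ be the group of automorphisms of $H$ that permute the fibres and the
parts. Neither depends on $\pi$. By the first half of (c), two distinct
vertices of a part share $0$ or $48$ of their $144$ neighbours in each other
part, according as they lie in the same fibre or not. In particular, $H$ is
connected.

Suppose that $g\in G$ preserves every fibre. Then some $\rho^cg$ fixes a
vertex. It also fixes all $H$-neighbours of any fixed vertex, because these
lie in different fibres. Thus $g\in\langle\rho\rangle$.

To bound $|G|$, take independent uniform elements $z_1,\dots,z_{10}$ of $X$.
For $y\ne y'$, the ten differences $f(y-z_l)-f(y'-z_l)$ are all equal with
probability $3^{-9}$, again by (c). Since $\binom{144}{2}<3^9$, we can fix the
$z_l$ so that this happens for no pair. A vertex $(1,y,t)$ is then determined
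within $V_1$ by its neighbours $(0,z_l,t-f(y-z_l))$. In turn, a vertex of
$V_0$ or $V_2$ is determined within its part by its neighbours in $V_1$.
So an element of $G$ is determined by its action on the three parts and its
restrictions to the fibres $D_{0,z_l}$. Therefore
\[
 |G|\le3!\,(144\cdot3!)^{10}<6\cdot10^{30}.
\]

\smallskip
\emph{The count.}
Call $\Gamma_\pi$ \emph{good} if its only closed sets are the fibres and
$G\cap\Aut(\Gamma_\pi)=\langle\rho\rangle$. An element
$g\in G\setminus\langle\rho\rangle$ takes some fibre $D$ to a different fibre
$E$. It can be an automorphism only if $\cN(E)=g(\cN(D))$, which has
probability less than $\delta$ by $(*)$. Hence $\Gamma_\pi$ fails to be good
with probability less than $(1296^3+|G|)\delta<0.01$.

An isomorphism between good graphs permutes the fibres, as these are the
closed sets. It also permutes the parts, since two fibres are joined by $0$ or
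$9$ edges if they lie in one part and by $3$ edges otherwise. So it belongs
to $G$. Consequently a good graph has automorphism group
$\langle\rho\rangle$, and an isomorphism class contains at most $|G|$ good
graphs on $V$. By $(*)$ and the independence of the $B_i$, each graph on $V$
occurs with probability less than $\delta^3$. The number of isomorphism
classes of good graphs is therefore at least
$0.99/(|G|\delta^3)>10^{68}$.
\end{proof}

\section{Iteration and the infinite families}

The parameters~\eqref{eq:output} are the parameters~\eqref{eq:input} with
$3n$ in place of $n$. So three copies of a strongly regular $\Gamma$, placed on
$X\times\F_3^2$, can serve as the next $B_0,B_1,B_2$. As in~\cite{gol}, the
next function is $f(x)+uv$. For $\alpha,\beta\in\F_3$, summing first over $u$
gives
\[
 \sum_{u,v\in\F_3}\omega^{uv+\alpha u+\beta v}=3\omega^{-\alpha\beta}\in3\Omega .
\]
The character sums of the new function thus lie in $-3n\Omega$, which is (b)
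for $3n$. By induction from Section~\ref{sec:1296}, for both values of $\eps$
and every $j\ge0$ there is a strongly regular graph with the
parameters~\eqref{eq:output} for $n=12\cdot3^j$. Its order is $1296\cdot9^j$.
If the three copies are labelled identically, then $\rho$ and
$(i,x,s)\mapsto(i+1,x,s)$ generate a group $C_3\times C_3$ of automorphisms.

\end{document}
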